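\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1: \ }}{\hfill$\Box$\par\medskip}

\title{Flying Low: Exact Bounds for Monotone Paths in Sparse Edge-Ordered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The altitude of a graph is the length of the longest increasing path that occurs under every ordering of its edges. We determine the largest possible altitude in several classes of sparse graphs, and narrow it down for planar graphs.
\begin{itemize}
\item {\em (Planar Graphs)} The largest altitude of a bipartite planar graph is exactly $5$. This closes the gap between the bounds $4$ and $6$ left by Roditty, Shoham and Yuster in 2001. For all planar graphs we improve both of their bounds, from $5$ and $9$ to $6$ and $8$.
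\item {\em (Bounded Treewidth, Arboricity and Degeneracy)} The largest altitude is exactly $2k+1$ for graphs of treewidth $k$ and for bipartite graphs of arboricity $k$. It is exactly $2k+2$ for $k$-degenerate graphs when $k\ge2$.
\end{itemize}
Earlier orderings list a few forests one after another. Ours let each vertex follow its own timetable, so that the forests overlap in time. The lower bounds exploit edges that have many similar edges both before and after them in the order.
\end{abstract}

\section{Introduction}

Suppose that the edges of a graph are given a linear order. A path is \emph{increasing} if it meets its edges in that order. Such paths are the routes along which a message can travel when every link is active once, and they are the graph analogue of monotone subsequences. In 1971, Chv\'atal and Koml\'os~\cite{CK71} asked how long an increasing path must exist, however the edges are ordered. The resulting parameter is the \emph{altitude} $f(G)$: the minimum, over all orderings of $E(G)$, of the number of edges in a longest increasing path.

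Our concern is with sparse graphs, where the altitude is bounded even though the degrees are not, and where one can hope for exact answers. The usual measure of sparsity is the \emph{arboricity}, the least number of forests that cover the edges. Planar graphs have arboricity at most $3$, and bipartite planar graphs at most $2$. Graphs of treewidth $k$ are $k$-degenerate, and $k$-degenerate graphs have arboricity at most $k$.

Roditty, Shoham and Yuster~\cite{RSY01} began the study of altitude in these classes. They showed that forests have altitude at most $3$, which is best possible. Listing $k$ forests one after another then gives $f(G)\le3k$ for arboricity $k$. They placed the largest altitude of a planar graph between $5$ and $9$, and that of a bipartite planar graph between $4$ and $6$. We know of no later improvement to any of these four numbers.

\subsection{Our Contributions}

We settle the bipartite planar case, as an instance of a result for every arboricity.

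\begin{theorem}\label{thm:odd}
Let $k\ge1$. The largest altitude of a bipartite graph of arboricity at most $k$ is $2k+1$, and so is the largest altitude of a graph of treewidth at most $k$. The largest altitude of a bipartite planar graph is $5$.
\end{theorem}

For degenerate graphs the answer is larger by exactly one (Section~\ref{sec:deg}).

\begin{theorem}\label{thm:even}
Let $k\ge2$. The largest altitude of a $k$-degenerate graph is $2k+2$. In particular, the largest altitude of a graph of arboricity two is $6$.
\end{theorem}

For general planar graphs we move both bounds, but we do not determine the exact value (Section~\ref{sec:planar}).

\begin{theorem}\label{thm:planar}
Every planar graph has altitude at most $8$, and some planar graph has altitude at least $6$.
\end{theorem}

All our upper bounds come from one kind of ordering, which we call a \emph{schedule}. Each edge is owned by one of its ends and receives an integer label. The edges with a given label form a star forest, as in the orderings of~\cite{RSY01}, so an increasing path can use two of them. The new requirement is that the labels owned by one vertex differ by at least two. As a result, a path gains only one edge per label overall. It remains to choose a set of labels for every vertex, in a way that is compatible with its neighbors. For degenerate graphs we arrange $2k$ such sets around a circle and select one by a parking argument. For planar graphs we combine four sets with the Four Color Theorem and Hall's theorem.

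For the lower bounds, we glue many copies of a small graph along a few \emph{roots}. In a typical copy, every edge at a root has an earlier twin and a later twin in other copies. A walk that reaches a root may therefore turn back along the same edge and reuse old vertices, since it can move to a fresh copy. This reduces the search for long paths to short arguments about walks. Two levels of gluing and a parity argument give $2k+1$. The bounds $2k+2$ and $6$ need more levels.

The old and new bounds are compared in Table~\ref{tab:results}.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||l|l|l|}
\hline
Reference & Graph class & Lower bound & Upper bound\\
\hline
\cite{RSY01} & Bipartite planar & $4$ & $6$\\
\cite{RSY01} & Planar & $5$ & $9$\\
\cite{RSY01} & Arboricity $\le k$ & & $3k$\\
\hline
This paper & Bipartite planar & $5$ & $5$\\
This paper & Planar & $6$ & $8$\\
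This paper & Bipartite, arboricity $\le k$ & $2k+1$ & $2k+1$\\
This paper & Treewidth $\le k$ & $2k+1$ & $2k+1$\\
This paper & $k$-degenerate, $k\ge2$ & $2k+2$ & $2k+2$\\
\hline
\end{tabular}
\end{center}
\caption{Bounds on the largest altitude of a graph in each class. Our upper bounds also hold for increasing trails, which may repeat vertices.}
\label{tab:results}
\end{table}

\subsection{Further Related Work}

Most work on altitude concerns the complete graph. Graham and Kleitman~\cite{GK73} proved $\Omega(\sqrt n)\le f(K_n)\le 3n/4$, and Calderbank, Chung and Sturtevant~\cite{CCS84} lowered the upper bound to $(1/2+o(1))n$. The lower bound was raised to $n^{2/3-o(1)}$ by Milans~\cite{Mil17}, and to $n^{1-o(1)}$ by Buci\'c et al.~\cite{BKPSTW20}.

For maximum degree $\Delta$, Vizing's theorem gives $f(G)\le\Delta+1$. Alon~\cite{Alo03}, improving on Yuster~\cite{Yus01}, showed that some $\Delta$-regular graphs have altitude at least $\Delta$. Hypercubes and random graphs were studied by De Silva et al.~\cite{DMPRT16}.

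Gerbner et al.~\cite{GMNPTV23} developed a Tur\'an theory for edge-ordered graphs, in which canonical orderings of complete and complete bipartite graphs play a central role. The first step of our Lemma~\ref{lem:lift} is a standard Ramsey-type argument of the same kind.

\section{Preliminaries and Notations}

Graphs are finite and simple. We write $e<e'$ if the edge $e$ precedes the edge $e'$. The \emph{length} of a walk $v_0v_1\cdots v_\ell$ is $\ell$, and $v_p$ is its vertex in \emph{position} $p$. Passing to a subgraph cannot raise the altitude.

A graph is \emph{$k$-degenerate} if its vertices can be listed so that each has at most $k$ earlier neighbors. It has \emph{treewidth} at most $k$ if it is a subgraph of a graph with such a list in which the earlier neighbors of each vertex form a clique. A graph of arboricity at most $k$ has an orientation with out-degrees at most $k$, obtained by directing each tree towards a root. By Nash-Williams' theorem~\cite{NW64}, the arboricity is at most $k$ if every subgraph with $n\ge1$ vertices has at most $k(n-1)$ edges. Hence bipartite planar graphs have arboricity at most $2$.

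We use three classical theorems. Every sequence of more than $(m-1)^2$ distinct numbers has a monotone subsequence with $m$ terms~\cite{ES35}. A finite family of sets has distinct representatives if any $m$ of the sets together contain at least $m$ elements~\cite{Hall35}. Every planar graph has a proper $4$-coloring~\cite{AH89,RSST97}.

\section{The Altitude of Sparse Graphs}

\subsection{Structural lemmas}

We begin with the tool for upper bounds.

\begin{definition}
A \emph{$K$-schedule} of $G$ gives each vertex $v$ a set $S(v)\subseteq\{1,\dots,K-1\}$ with no two consecutive elements. It also gives each edge an \emph{owner}, which is one of its ends, and a \emph{label}, subject to two rules.
\begin{enumerate}
\item If $u$ owns $uv$, then the label of $uv$ lies in $S(u)\setminus S(v)$.
\item Edges with the same owner have different labels.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:schedule}
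If $G$ has a $K$-schedule, then $f(G)\le K$.
\end{lemma}

\begin{proof}
Order the edges by label, breaking ties arbitrarily, and consider an increasing trail. We claim that its $i$-th edge has label at least $i$ if it is traversed away from its owner, and at least $i-1$ otherwise. As labels are at most $K-1$, this proves the lemma.

The claim holds for $i=1$. Let the $i$-th and $(i+1)$-st edges meet at $v$ and have labels $c\le c'$.

Suppose that $v$ owns the $i$-th edge, so that $c\ge i-1$ and $c\in S(v)$. If $v$ also owns the next edge, then $c'$ is another element of $S(v)$, and $c'\ge c+2\ge i+1$. If not, then $c'\notin S(v)$, and $c'\ge c+1\ge i$.

Suppose that $v$ does not own the $i$-th edge, so that $c\ge i$ and $c\notin S(v)$. If $v$ owns the next edge, then $c'\in S(v)$, and $c'\ge i+1$. If not, then $c'\ge c\ge i$ is all that we need.
\end{proof}

Fix $k\ge1$ and call the residues $0,\dots,2k-1$ modulo $2k$ \emph{states}. For a state $x$ and an \emph{index} $m\in\{1,\dots,k\}$, put
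\[
c_m(x)=\begin{cases}2m-1&\text{if } m\le x\le k,\\ 2m+1&\text{if } k<x<k+m,\\ 2m&\text{otherwise.}\end{cases}
\]
Thus $c_m(x)$ is odd exactly on the half circle $m\le x<k+m$. We say that $m$ \emph{separates} the states $x$ and $y$ if $c_m(x)$ and $c_m(y)$ have different parities.

\begin{lemma}\label{lem:states}
Suppose that every vertex of $G$ has a state, and that every edge has an owner and an index that separates the states of its ends. If edges with the same owner have different indices, then $f(G)\le2k+2$. If moreover all states lie in $\{0,\dots,k\}$, then $f(G)\le 2k+1$.
\end{lemma}

\begin{proof}
Let $S_x=\{c_1(x),\dots,c_k(x)\}$. Each difference $c_{m+1}(x)-c_m(x)$ is $2$ or $3$, so $S_x$ has no two consecutive elements. Its elements are at most $2k+1$, and at most $2k$ if $x\le k$.

Suppose that $m$ separates $x$ and $y$. We check that $c_m(x)\notin S_y$. If $c_m(x)=2m$, this holds because $2m$ can occur in $S_y$ only as $c_m(y)$, which is odd. Otherwise $c_m(y)=2m$ and $c_m(x)=2m\pm1$, and it holds because $S_y$ has no two consecutive elements.

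Give a vertex of state $x$ the set $S_x$, and label its edge of index $m$ by $c_m(x)$. This is a schedule, and Lemma~\ref{lem:schedule} applies.
\end{proof}

We turn to the tool for lower bounds. A \emph{gadget} is a graph $\Gamma$ with a specified independent set of \emph{roots}. We write $N\Gamma$ for the union of $N$ copies of $\Gamma$ that share their roots and are otherwise disjoint. The copies of one edge of $\Gamma$ are called \emph{twins}.

\begin{definition}
A \emph{chain} in an edge-ordered gadget is a walk that visits no root twice and has the following property. When the walk is cut at the roots, each piece is an increasing path, and the last edge of each piece precedes or equals the first edge of the next piece.
\end{definition}

Different pieces of a chain may share vertices other than roots. For example, if $a,b$ are roots and $ya<yb$, then $y\,a\,y\,b\,y$ is a chain of length $4$.

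\begin{lemma}\label{lem:lift}
For every gadget $\Gamma$ and all large enough $N$, every ordering of $N\Gamma$ has a copy $\Gamma^*$ with the following property. For each chain in $\Gamma^*$, one can move the pieces to suitable copies so that they form an increasing path of $N\Gamma$. Any one prescribed piece can be left in $\Gamma^*$.
\end{lemma}

We call $\Gamma^*$ a \emph{typical} copy, and the path a \emph{lift} of the chain. A lift has the same length as the chain, and has the same roots in the same positions.

\begin{proof}
Let $r$ be the number of roots. By the pigeonhole principle, many copies induce the same ordering of $E(\Gamma)$. Apply the Erd\H{o}s--Szekeres theorem to these copies, once for each edge of $\Gamma$. We obtain copies $\Gamma_1,\dots,\Gamma_{2r+1}$, all ordered alike, such that the twins $e_1,\dots,e_{2r+1}$ of each edge $e$ form a monotone sequence. Let $\Gamma^*=\Gamma_{r+1}$.

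A chain has pieces $P_1,\dots,P_q$ with $q\le r+1$. We choose distinct numbers $j_1,\dots,j_q$ such that, for each $i<q$, the last edge $e$ of $P_i$ satisfies $e_{j_i}<e_{j_{i+1}}$. By monotonicity, each condition only prescribes which of $j_i$ and $j_{i+1}$ is larger. Give the prescribed piece the number $r+1$ and work outwards along the chain. Give each further piece the number just above, or just below, all numbers used so far, as its condition requires. There are at most $r$ further pieces, so the numbers stay in range.

Now move $P_i$ to $\Gamma_{j_i}$. If $e$ is the last edge of $P_i$ and $e'$ is the first edge of $P_{i+1}$, then $e_{j_i}<e_{j_{i+1}}\le e'_{j_{i+1}}$. Hence the new walk is increasing. It is a path because its pieces lie in different copies and no root is repeated.
\end{proof}

The simplest gadget is a star whose $k$ leaves are the roots. Its copies form $K_{k,N}$.

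\begin{definition}
A \emph{pod} is a subgraph $H$ of an edge-ordered graph, with a vertex $w$, its \emph{tip}, and edges $s_1<\dots<s_k$ of $H$ at $w$. For each $j$, it must contain an increasing path of length $2j$ that arrives at $w$ along $s_j$, and an increasing path of length $2(k-j)+2$ that leaves $w$ along $s_j$. An edge outside $H$ lies in \emph{period} $j$ of the pod if exactly $j$ of the edges $s_1,\dots,s_k$ precede it.
\end{definition}

So for period $j$ the pod supplies two increasing paths. Its \emph{in-path} has length $2j$, ends at $w$, and precedes every edge in the period. Its \emph{out-path} has length $2k-2j$, starts at $w$, and follows every edge in the period. Either path may have length zero.

\begin{lemma}\label{lem:star}
There is $N_0=N_0(k)$ such that the following holds for every ordering of $K_{k,N_0}$. The graph is a pod with edges $s_j=wx_j$, where $w$ is one of the $N_0$ centers and $x_1,\dots,x_k$ are the roots in some order. It also contains an increasing path of length $2k$ that has $x_j$ in position $2j-1$ for every $j$.
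\end{lemma}

\begin{proof}
Let $w$ be the center of a typical copy, and number the roots so that $wx_1<\dots<wx_k$. Lift the chain $w\,x_1\,w\,x_2\cdots w\,x_k\,w$ to obtain the path of length $2k$. For the pod, lift $w\,x_1\cdots w\,x_j\,w$ keeping its last piece, and lift $w\,x_j\cdots w\,x_k\,w$ keeping its first piece.
\end{proof}

\subsection{Altitude $2k+1$ for bipartite graphs and bounded treewidth}

\begin{proofof}{Theorem~\ref{thm:odd}}
We first prove the upper bounds. Let $G$ be bipartite with arboricity at most $k$. Give its two sides the states $0$ and $k$, which every index separates. Orient $G$ with out-degrees at most $k$, and let each vertex own its outgoing edges and give them distinct indices. Lemma~\ref{lem:states} yields $f(G)\le2k+1$.

Next let $G$ have treewidth at most $k$. We may assume that the earlier neighbors of each vertex form a clique of size at most $k$. Color $G$ greedily with the states $0,\dots,k$, and let each vertex own its edges to earlier neighbors. If the vertex has state $i$, these neighbors have distinct states $j\ne i$. Use the index $j+1$ if $j<i$, and the index $j$ if $j>i$. These indices are distinct. Each satisfies $\min(i,j)<m\le\max(i,j)$, and so separates $i$ and $j$. Again $f(G)\le2k+1$.

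For the lower bounds, start with $K_{k,N_0}$. At each of its $N_0$ centers $w$, attach a further copy of $K_{k,N_0}$ that has $w$ as one of its roots and is otherwise new. Every block of the resulting graph is a subgraph of $K_{k,N_0}$. Hence the graph is bipartite and has treewidth and arboricity at most $k$. For $k=2$ it is planar.

Take any ordering. By Lemma~\ref{lem:star}, the first $K_{k,N_0}$ is a pod with some tip $w$. By the same lemma, the copy attached at $w$ contains an increasing path $\Pi$ of length $2k$ with $w$ in an odd position $p$. Let the edge on which $\Pi$ enters $w$ lie in period $j$ of the pod. The in-path followed by the part of $\Pi$ after $w$ is an increasing path of length $2j+(2k-p)$. The part of $\Pi$ before $w$ followed by the out-path is an increasing path of length $p+(2k-2j)$. These two lengths are odd and add up to $4k$, so one of them is at least $2k+1$.

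The case $k=2$ gives both bounds for bipartite planar graphs.
\end{proofof}

\subsection{Altitude $2k+2$ for degenerate graphs}\label{sec:deg}

The upper bound chooses the states greedily. To find a suitable state we use the circular parking process of Pollak (see~\cite{FR74}), once in each direction.

\begin{lemma}\label{lem:degupper}
Every $k$-degenerate graph has altitude at most $2k+2$.
\end{lemma}

\begin{proof}
Process the vertices in order, and let each own its edges to earlier neighbors. Consider a vertex $v$ with $d$ earlier neighbors, whose states are already fixed. If $d=0$, give $v$ any state. So let $1\le d\le k$.

Let each of these neighbors in turn start at its own state and step downwards around the circle, stopping at the first state that has not been taken. This takes $d$ states. Run the process afresh with upward steps. The state of every neighbor is taken in both runs, so together they take at most $2d-1<2k$ states. Give $v$ a state $x$ that is taken in neither run.

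No neighbor ever reached $x$. Thus, for $0\le r\le k$, the neighbors with states in $\{x,\dots,x+r\}$ stopped in $\{x+1,\dots,x+r\}$ during the first run, and there are at most $r$ of them. By the second run, at most $r$ neighbors have states in $\{x-r,\dots,x\}$.

List the neighbors with states $x+r$, where $1\le r\le k$, by nondecreasing $r$. The $i$-th of them has $r\ge i$, and we give its edge the index $x+i$ modulo $k$. List the remaining neighbors, with states $x-r$ where $1\le r<k$, in the same way. The $i$-th of them has $r\ge i$, and we give its edge the index $x-i+1$ modulo $k$.

These are $d\le k$ consecutive residues, so they are distinct. The parity of $c_m$ changes between the states $z-1$ and $z$ exactly when $z\equiv m\pmod k$. Hence each index separates the states of the ends of its edge, and Lemma~\ref{lem:states} applies.
\end{proof}

For the lower bound, let $k\ge2$ and let $G_0$ consist of $(k+1)k^5$ isolated vertices. Obtain $G_{i+1}$ from $G_i$ by adding, for every set $X$ of $k$ vertices of $G_i$, a set of $(k+1)^kN_0$ new vertices with neighborhood $X$. The graph $G_5$ is $k$-degenerate. For the rest of this subsection, suppose that $G_5$ has an ordering with no increasing path of length $2k+2$.

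We say that a pod has \emph{type} $g\in\{0,\dots,k\}$ if some of its paths can be taken one edge longer, as follows. For each $j>g$, it has an increasing path of length $2j+1$ that arrives at the tip along $s_j$. For each $j\le g$, it has an increasing path of length $2(k-j)+3$ that leaves the tip along $s_j$.

\begin{lemma}\label{lem:merge}
Let $i<5$. Any $k$ vertex-disjoint pods in $G_i$ can be merged into a pod of some type $g$ in $G_{i+1}$, using only the new vertices whose neighborhood is the set of their tips. If all $k$ pods have types, then these types can be listed as $h_1,\dots,h_k$ so that $h_j<j$ holds exactly when $j\le g$.
\end{lemma}

\begin{proof}
Among these new vertices, keep $N_0$ that agree, for each of the $k$ pods, on the period of their edge to its tip. Apply Lemma~\ref{lem:star} to the resulting $K_{k,N_0}$. It gives a center $w$, a numbering $x_1,\dots,x_k$ of the tips, and an increasing path $\Pi$ of length $2k$ with $x_j$ in position $2j-1$. Let $H_j$ be the pod with tip $x_j$, and let $\pi_j$ be the period of $H_j$ that contains the kept edges at $x_j$. The path $\Pi$ meets $H_j$ only in $x_j$.

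Join the in-path of $H_j$ to the part of $\Pi$ after $x_j$, and join the part of $\Pi$ before $x_j$ to the out-path of $H_j$. This gives increasing paths of lengths
\begin{equation}\label{eq:two}
2\pi_j+(2k-2j+1)\qquad\text{and}\qquad(2j-1)+(2k-2\pi_j).
\end{equation}
Both are at most $2k+1$, so $\pi_j\in\{j-1,j\}$. We cannot have $\pi_j=\pi_{j+1}=j$. Indeed, the in-path of $H_j$, the two edges of $\Pi$ from $x_j$ to $x_{j+1}$, and the out-path of $H_{j+1}$ would form an increasing path of length $2k+2$. Hence there is $g$ such that $\pi_j=j-1$ for $j\le g$ and $\pi_j=j$ for $j>g$.

The union of $H_1,\dots,H_k$ and the $K_{k,N_0}$ is a pod with tip $w$, by Lemma~\ref{lem:star}. For $j>g$, the in-path of $H_j$ followed by $x_jw$ has length $2j+1$. For $j\le g$, the edge $wx_j$ followed by the out-path of $H_j$ has length $2(k-j)+3$. So this pod has type $g$.

Now let $H_j$ have type $h_j$. If $j>g$ and $j>h_j$, then the first path in~\eqref{eq:two} has length $2k+1$, and its part in $H_j$ can be taken one edge longer. If $j\le g$ and $j\le h_j$, the same holds for the second path. Both are impossible, which proves the last statement.
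\end{proof}

\begin{proofof}{Theorem~\ref{thm:even}}
The upper bound is Lemma~\ref{lem:degupper}. For the lower bound, Lemma~\ref{lem:merge} has three consequences.
\begin{enumerate}
\item[(a)] If $0<h<k$, then $G_4$ does not contain $k$ disjoint pods of type $h$. Merging them would give $g=0$, since $h_1\ge1$, and also $g=k$, since $h_k<k$.
\item[(b)] Merging $k$ pods of type $0$ gives type $k$, and merging $k$ pods of type $k$ gives type $0$.
\item[(c)] Merging one pod of type $0$ with $k-1$ pods of type $k$ gives type $1$.
\end{enumerate}

Split $G_0$ into sets of size $k$. By Lemma~\ref{lem:star}, we get $(k+1)k^4$ disjoint pods in $G_1$. Merging them in groups of $k$ gives $(k+1)k^3$ disjoint pods in $G_2$, each with a type. Some $k^3$ of these have the same type $h$, and $h\in\{0,k\}$ by (a).

By (b), any $k$ of these pods yield one pod of the opposite type. So $G_3$ contains $k^2$ disjoint pods, of which $k$ have type $0$ and $k(k-1)$ have type $k$. By (c), $G_4$ contains $k$ disjoint pods of type $1$. Since $k\ge2$, this contradicts (a). Hence $f(G_5)\ge2k+2$.

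For $k=2$, the graph $G_5$ has arboricity at most two, so it attains the bound $3k=6$ of~\cite{RSY01}.
\end{proofof}

\subsection{Altitude between $6$ and $8$ for planar graphs}\label{sec:planar}

The upper bound needs a count that interpolates between planar graphs and triangle-free planar graphs.

\begin{lemma}\label{lem:euler}
A planar graph with $n$ vertices, of which $\tau$ lie in triangles, has at most $2n+\tau$ edges.
\end{lemma}

\begin{proof}
We may assume that the graph is connected and that $n\ge3$. Let it have $m$ edges, and fix an embedding. Of the $m-n+2$ faces, let $t$ be bounded by triangles. The others have length at least $4$, so $2m\ge4(m-n+2)-t$, that is, $m\le2n-4+t/2$. The triangular faces are faces of a plane subgraph on $\tau$ vertices, so $t\le2\tau$.
\end{proof}

\begin{lemma}\label{lem:eight}
Every planar graph has an $8$-schedule.
\end{lemma}

\begin{proof}
Take a proper $4$-coloring, and let $S(v)$ be one of
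\[
\{1,3,6\},\qquad\{2,4,6\},\qquad\{2,5,7\},\qquad\{1,4,7\},
\]
according to the color of $v$. None of these sets has two consecutive elements. Any two share at most one element, and no element lies in three of them.

A \emph{slot} is a pair $(v,c)$ with $c\in S(v)$. It is \emph{available} to an edge $uv$ if $c\notin S(u)$. A schedule results if we can give distinct available slots to all edges, so we verify Hall's condition.

Let $F$ be a set of edges, forming a subgraph with $n$ vertices, of which $\tau$ lie in triangles of $F$. At each of the $n$ vertices, at least two slots are available to edges of $F$. A vertex in a triangle has neighbors of two different colors, so all three of its slots are available. This gives at least $2n+\tau$ slots, and $2n+\tau\ge|F|$ by Lemma~\ref{lem:euler}.
\end{proof}

We now build the graph for the lower bound. Let $B$ be a graph with two nonadjacent roots. The \emph{book} $\Gamma(m,B)$ is the following gadget with roots $a,b$. It has a path $y_1\cdots y_m$, the \emph{spine}, all of whose vertices are joined to $a$ and $b$. For each $i<m$, it also has a copy of $B$, the \emph{page} of $y_i$ and $y_{i+1}$, whose roots are identified with these two vertices.

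Let $B_0$ be a path of length two, rooted at its ends, and put
\[
B_1=N_1\Gamma(3,B_0),\qquad B_2=N_2\Gamma(8,B_1),\qquad B_3=N_3\Gamma(2,B_2),
\]
where each $N_i$ is large enough for Lemma~\ref{lem:lift}. The join of an edge and a path is planar, and gluing planar graphs along an edge preserves planarity. By induction, each $B_i$ is planar even after its roots are joined by an edge.

Suppose that $B_3$ has an ordering with no increasing path of length $6$. Consider any of its subgraphs $B_i$ with $i\ge1$, and a typical copy of the book in it. By Lemma~\ref{lem:lift}, this copy has no chain of length $6$.

For a spine vertex $y$ of such a copy, name the two roots $a_y,b_y$ so that $ya_y<yb_y$. An edge or path of the copy is \emph{inner} if it avoids both roots. An inner edge at $y$ is \emph{early at $y$} if it precedes $ya_y$, and \emph{late at $y$} if it follows $yb_y$. An increasing path of length $5$ is \emph{high} for two vertices if they occupy positions $2$ and $4$, in either order. It is \emph{low} for them if they occupy positions $1$ and $3$. Reversing the ordering exchanges early with late, and high with low.

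\begin{lemma}\label{lem:book}
The following hold in a typical copy of the book in $B_i$.
\begin{enumerate}
\item[(i)] If a spine vertex has an early edge, then $B_i$ contains a high path for its roots. If a spine vertex has a late edge, then $B_i$ contains a low path for its roots.
\item[(ii)] If an inner path is high for two spine vertices, then neither has an early edge, and the one in position $4$ has a late edge.
\item[(iii)] If an inner path is low for two spine vertices, then the one in position $1$ has an early edge.
\end{enumerate}
\end{lemma}

\begin{proof}
If $zy$ is early at $y$, lift the chain $z\,y\,a_y\,y\,b_y\,y$. If $yz'$ is late at $y$, lift the chain $y\,a_y\,y\,b_y\,y\,z'$. This proves (i). No spine vertex has edges of both kinds, since $z\,y\,a_y\,y\,b_y\,y\,z'$ would be a chain of length $6$.

For (ii), let the path be $v_0\cdots v_5$, with spine vertices $y=v_2$ and $y'=v_4$. The edge $v_3y'$ is late at $y'$, as otherwise $v_0v_1v_2v_3\,y'\,b_{y'}\,y'$ would be a chain of length $6$. Hence $y'$ has no early edge.

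Suppose that $y$ has an early edge $zy$. If $v_1y<ya_y$, then $v_0v_1\,y\,a_y\,y\,b_y\,y$ is a chain of length $6$. Otherwise $ya_y<v_1y<yv_3$, and $z\,y\,a_y\,y\,v_3v_4v_5$ is a chain of length $6$. This proves (ii), and (iii) follows by reversing the ordering.
\end{proof}

\begin{lemma}\label{lem:highlow}
Every copy of $B_1$ contains a high path or a low path for its roots.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:book}(i), no spine vertex of a typical copy of $\Gamma(3,B_0)$ has an early or a late edge. Two of the three spine vertices, say $y$ and $y'$, satisfy $a_y=a_{y'}$. They are joined by an inner path $y\,u\,y'$, through their page if they are consecutive and along the spine if they are not. We may name them so that $yu<uy'$. Then $y\,a_y\,y\,u\,y'\,b_{y'}\,y'$ is a chain of length $6$, a contradiction.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:planar}}
The upper bound follows from Lemmas~\ref{lem:schedule} and~\ref{lem:eight}. For the lower bound, we derive a contradiction from the ordering of $B_3$ assumed above.

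Take a typical copy of $\Gamma(2,B_2)$ in $B_3$, and consider its page $B_2$. All paths in this page are inner. By Lemma~\ref{lem:book}(ii) and (iii), the page does not contain both a high and a low path for its roots.

From now on we work in a typical copy of $\Gamma(8,B_1)$ in this page. By Lemma~\ref{lem:book}(i), either none of its spine vertices has an early edge, or none has a late edge. After reversing the ordering if necessary, assume that none has an early edge.

By Lemmas~\ref{lem:highlow} and~\ref{lem:book}(iii), the page of any two consecutive spine vertices contains a high path for them. Fix one such path in each page, and write $y\to y'$ if it has $y$ in position $2$ and $y'$ in position $4$. This orients the seven edges of the spine. By Lemma~\ref{lem:book}(ii), the head of every arrow has a late edge.

\medskip\noindent\emph{Claim.} Let $z,y,y'$ be consecutive spine vertices with $y\to y'$, and suppose that $z$ has a late edge. Then $zy$ is the last inner edge at $y$.

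\medskip
To prove the claim, let $v_0v_1\,y\,v_3\,y'\,v_5$ be the high path for $y\to y'$. It avoids $z$. As $z$ has no early edge, $za_z<zy$. It follows that $yv_3<zy$, since otherwise $z\,a_z\,z\,y\,v_3\,y'\,v_5$ would be a chain of length $6$. In particular, $v_1y<zy$.

Let $zz^*$ be a late edge at $z$. If $zy<zb_z$, then $v_0v_1\,y\,z\,b_z\,z\,z^*$ is a chain of length $6$. So $zy$ is late at $z$. Any inner edge $yu>zy$ would now give the chain $z\,a_z\,z\,b_z\,z\,y\,u$ of length $6$. This proves the claim.

\medskip
No spine vertex $y$ has two outgoing arrows. Both of its spine neighbors would have late edges, so by the claim both of its spine edges would be the last inner edge at $y$. Hence the arrows along the spine first point forwards and then backwards. Among the seven there are therefore four consecutive arrows $u_0\to u_1\to u_2\to u_3\to u_4$.

The vertices $u_1,u_2,u_3$ have late edges. By the claim, $u_1u_2$ is the last inner edge at $u_2$, and $u_2u_3$ is the last inner edge at $u_3$. The first fact gives $u_2u_3<u_1u_2$. The second shows that $u_2u_3$ is late at $u_3$. Thus
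\[
u_3\;a_{u_3}\;u_3\;b_{u_3}\;u_3\;u_2\;u_1
\]
is a chain of length $6$. This contradiction shows that $f(B_3)\ge6$.
\end{proofof}

\end{document}
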